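\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\DeclareMathOperator{\ex}{ex}
\numberwithin{equation}{section}

\title{$\ell$-degree Tur\'an densities of single hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{extremal problem, hypergraph, Tur\'an density, jump, $\ell$-degree, codegree}
\subjclass[2020]{05C35, 05C65}

\begin{document}

\begin{abstract}
The $\ell$-degree Tur\'an density $\pi_\ell(\mathcal F)$ of a family $\mathcal F$ of $k$-graphs is the limit of the largest normalised minimum $\ell$-degree of an $\mathcal F$-free $k$-graph.
Lo and Markstr\"om proved that these densities are dense in $[0,1)$ when $k>\ell>1$.
We show that, for $k>\ell\ge4$, the densities of \emph{single} $k$-graphs are already dense in $[0,1)$.
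For $k\ge9$, we show that every rational number in $[0,1)$ is the codegree Tur\'an density of a single $k$-graph.
For $k=3$, we prove the same for every rational number in $[0,1/5000]$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and a set of $k$-subsets of $V(H)$, its edges.
We write $H_n$ for a $k$-graph with $n$ vertices.
For $1\le\ell<k$, the \emph{degree} $\deg^H(P)$ of an $\ell$-set $P$ is the number of edges containing it, and $\delta_\ell(H)$ is the least such degree.
Given a family $\mathcal F$ of $k$-graphs, each with an edge, let $\ex_\ell(n,\mathcal F)$ be the maximum of $\delta_\ell(H_n)$ over all $H_n$ containing no member of $\mathcal F$.
The \emph{$\ell$-degree Tur\'an density} of $\mathcal F$ is
\[
\pi_\ell(\mathcal F)=\lim_{n\to\infty}\frac{\ex_\ell(n,\mathcal F)}{\binom n{k-\ell}}.
\]
The limit exists by~\cite[Proposition~1.5]{LM}.
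The case $\ell=1$ is the ordinary Tur\'an density, and the case $\ell=k-1$ is the \emph{codegree Tur\'an density} of Mubayi and Zhao~\cite{MZ}.

\subsection{Jumps}

Let $\Pi_\ell^k$ be the set of all values $\pi_\ell(\mathcal F)$, and let
\[
\Sigma_\ell^k=\{\pi_\ell(F): F\text{ is a single $k$-graph}\}\subseteq\Pi_\ell^k .
\]
A number $\alpha\in[0,1)$ is a \emph{jump} for one of these sets if the set misses $(\alpha,\alpha+\delta)$ for some $\delta>0$.
Mubayi and Zhao~\cite{MZ} showed that $\Pi_{k-1}^k$ has no jump for $k\ge3$, and Lo and Markstr\"om~\cite{LM} extended this to $\Pi_\ell^k$ for all $k>\ell>1$.
It is now known that $\Pi_\ell^k=[0,1)$ in this whole range, by work of Li and Liu~\cite{LL}; see also Lin and Zhou~\cite{LZ} and Gao, Pikhurko, Rong and Sun~\cite{GPRS2}.
Finite families attain every rational number in $[0,1)$ when $\ell=k-1\ge2$~\cite{GPRS1} and, more generally, when $\ell>k/2$~\cite{TZ}.

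Much less is known about $\Sigma_\ell^k$, whose study for $\ell=k-1$ also goes back to~\cite{MZ}.
For $k\ge3$, the numbers $1-1/q$ belong to $\Sigma_{k-1}^k$~\cite{KZ} and are accumulation points of it~\cite{PS,LLSS}.
Ai, Ding, Liu and Yang~\cite{ADLY} found maps that preserve $\Sigma_\ell^k$, and used them to obtain infinitely many accumulation points for every $\ell$.
Xiao and Yang~\cite{XY} showed that every real number field is generated by elements of $\Sigma_\ell^k$ arbitrarily close to~$1$.
To our knowledge, the closure of $\Sigma_\ell^k$ was not known to contain an interval for any $\ell\ge2$.
We show that, for $\ell\ge4$, the theorem of Lo and Markstr\"om holds with just one forbidden $k$-graph.

\begin{thm}\label{thm:dense}
Let $k>\ell\ge4$.
For every rational $\theta\in(0,1)$ and every $\varepsilon>0$, there is a $k$-graph $F$ with
$\theta^{k-\ell}-\varepsilon\le\pi_\ell(F)\le\theta^{k-\ell}$.
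In particular, $\Sigma_\ell^k$ is dense in $[0,1)$ and has no jump.
\end{thm}

When $\ell$ is large compared with $k-\ell$, we obtain exact values.
For $k\ge9$, this replaces the finite family in~\cite{GPRS1} by a single $k$-graph.

\begin{thm}\label{thm:exact}
If $k>\ell\ge4(k-\ell+1)$, then $\theta^{k-\ell}\in\Sigma_\ell^k$ for every rational $\theta\in[0,1)$.
In particular, for $k\ge9$, every rational number in $[0,1)$ is the codegree Tur\'an density of a single $k$-graph.
\end{thm}

For smaller $\ell$, we obtain an initial interval.

\begin{thm}\label{thm:small}
Let $c=1/5000$.
Every rational number in $[0,c]$ is the codegree Tur\'an density of a single $3$-graph.
Moreover, $\Sigma_3^k$ is dense in $[0,c^{k-3}]$ for every $k\ge4$.
\end{thm}

We do not know whether $\Sigma_\ell^k$ is dense in all of $[0,1)$ for $\ell\in\{2,3\}$, and our results say nothing when $\ell=2$ and $k\ge4$.

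The main difficulty is that a degree condition usually forces only one of several configurations $\Gamma_1,\dots,\Gamma_g$.
We arrange that each $\Gamma_h$ has two rows of roots, and becomes trivial to embed once the rows are identified.
We then string the $\Gamma_h$ along a path.
A host can embed the path by collapsing all its links but one.
In our lower-bound construction, however, the two ends of the path get different colours, so the colour changes across some link, and this turns out to be impossible.
The last step is the familiar hybrid argument.
Cyclic arrangements of vertex classes and random labels come from~\cite{MZ,LM}.
A different way to pass from a family to one hypergraph, through categorical products, is used in~\cite{XY}.

In Section~\ref{sec:rules}, we deduce the three theorems from two propositions.
In Section~\ref{sec:game}, we build the forbidden hypergraph from a winning strategy in a finite game.
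The propositions are proved in Sections~\ref{sec:low}--\ref{sec:small}.

\section{Rules and labellings}\label{sec:rules}

We write $r=k-\ell$ and $[n]=\{1,\dots,n\}$.
A \emph{homomorphism} maps every edge onto an edge.
Let $F(s)$ be obtained from $F$ by replacing each vertex with $s$ copies, and let $\mathcal F(s)=\{F(s):F\in\mathcal F\}$.
By~\cite[Proposition~1.6]{LM}, we have $\pi_\ell(\mathcal F(s))=\pi_\ell(\mathcal F)$.
Applying this with $s=|V(G)|$ to the family of homomorphic images of $G$ gives the following.

\begin{fact}\label{fact:hom}
Let $G$ be an $(\ell+1)$-graph.
Suppose that, for every $\varepsilon>0$ and all large $n$, there is a homomorphism from $G$ to every $(\ell+1)$-graph $H_n$ with $\delta_\ell(H_n)\ge(\theta+\varepsilon)n$.
Then $\pi_\ell(G)\le\theta$.
\end{fact}

\begin{dfn}
A \emph{$\theta$-rule} on a finite probability space $(\Omega,\lambda)$ assigns to each triple $(x,y,w)\in\Omega^3$ a set $N(x,y,w)\subseteq\Omega$ of measure at least $\theta$.
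A triple is \emph{active} if its set is not $\Omega$.
The rule is \emph{simple} if distinct active triples $(x,y,w)$ give distinct multisets $\{x,y,w,w\}$.
It is \emph{$\eta$-fine} if every point has measure at most $\eta$.
\end{dfn}

A \emph{format} is a triple $(d_1,d_2,d_3)$ of non-negative integers that either has $d_3\ge2$ or equals $(1,0,1)$.
Given a format, put $\ell=d_1+d_2+d_3$.
Let $\langle x,y,w\rangle$ be the sequence of $d_1$ copies of $x$, followed by $d_2$ copies of $y$ and then $d_3$ copies of $w$.

\begin{dfn}
An \emph{$L$-labelling} of a hypergraph gives each vertex $u$ a \emph{type} $\phi(u)\in\Omega$, and each pair $uv$ of vertices a label $\psi(uv)\in[L]$.
A sequence $u_1,\dots,u_\ell$ of distinct vertices is \emph{marked} by $(x,y,w)$ if its sequence of types is $\langle x,y,w\rangle$ and
\[
\psi(u_su_{\ell-1})=\psi(u_su_\ell)\qquad\text{for all }s\le\ell-2 .
\]
The labelling \emph{obeys} $N$ if, whenever an edge contains a sequence marked by $(x,y,w)$, all other vertices of that edge have types in $N(x,y,w)$.

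A $\theta$-rule $N$ is \emph{sharp} if, for every format and every $L$, there is an $(\ell+1)$-graph $G$ with $\pi_\ell(G)\le\theta$ such that no $L$-labelling of $G$ obeys $N$.
\end{dfn}

\begin{fact}\label{fact:pigeon}
Any $|\Omega|(L^\ell+\ell)$ labelled vertices contain a sequence marked by $(a,a,a)$ for some $a\in\Omega$.
\end{fact}

\begin{proof}
Take $L^\ell+\ell$ vertices of one type, and fix $u_1,\dots,u_{\ell-2}$ among them.
Two of the others have the same labels to $u_1,\dots,u_{\ell-2}$.
\end{proof}

The rest of the paper is mostly devoted to the next two propositions.

\begin{prp}\label{prp:main}
For every rational $\theta\in(0,1)$ and every $\eta>0$, there is a simple, sharp, $\eta$-fine $\theta$-rule.
\end{prp}

\begin{prp}\label{prp:small}
For every rational $\theta\in(0,1/5000]$ and every $\eta>0$, there is a sharp, $\eta$-fine $\theta$-rule of the form $N(x,y,w)=N(x,w)$, where the relation $z\in N(x,w)$ is symmetric in $x,w,z$.
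\end{prp}

Given an $(\ell+1)$-graph $G$, let $G^+$ be the $k$-graph obtained by adding $r-1$ new vertices to each edge, with different edges receiving disjoint sets.
Expansions are used for a similar purpose in~\cite{XY}.

\begin{lma}\label{lma:expand}
If $\pi_\ell(G)\le\theta$, then $\pi_\ell(G^+)\le\theta^r$.
\end{lma}

\begin{proof}
Assume $r\ge2$, and let $H_n$ be a $k$-graph with $\delta_\ell(H_n)\ge(\theta^r+\varepsilon)\binom nr$ and $n$ large.
Put $\gamma=\varepsilon/(2r!)$, and let $H'$ consist of the $(\ell+1)$-sets lying in at least $\gamma n^{r-1}$ edges of $H_n$.
If an $\ell$-set $P$ has degree $u$ in $H'$, then $\deg^{H_n}(P)\le\binom ur+\gamma n^r$.
Hence $(u/n)^r\ge\theta^r+\varepsilon/2-o(1)$, and so $H'$ contains $G$.
Only $O(n^{r-2})$ edges through a given $(\ell+1)$-set meet a given bounded set of further vertices.
We can therefore extend the edges of $G$ one at a time to a copy of $G^+$.
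\end{proof}

\begin{lma}\label{lma:code}
Let $N$ be simple, and take the format $(d,d,\ell-2d)$ with $\ell\ge4d\ge4$.
If $t$ and $t'$ are distinct active triples, then some point occurs at least $d$ more times in $\langle t\rangle$ than in $\langle t'\rangle$.
\end{lma}

\begin{proof}
Write $t=(x,y,w)$ and $Q=\{x,y,w,w\}$, and similarly for $t'$.
As a multiset, $\langle t\rangle$ consists of $d$ copies of $Q$ and $\ell-4d$ further copies of $w$.
Since $Q\ne Q'$, some point $u$ occurs more often in $Q$ than in $Q'$.
This point is as required unless $u=w'\ne w$.
But in that case $u$ occurs at most twice in $Q$ and at least twice in $Q'$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dense}, \ref{thm:exact} and~\ref{thm:small}]
A single edge has density $0$, so let $\theta>0$ be rational.
In each case below we choose a sharp, $\eta$-fine $\theta$-rule $N$, a format and an integer $L$.
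Let $G$ be given by sharpness, and put $F=G^+$.
Then $\pi_\ell(F)\le\theta^r$ by Lemma~\ref{lma:expand}, and no $L$-labelling of $F$ obeys $N$.

For the lower bound, take an $L$-labelling of $[n]$ in which each type $x$ occurs $\lambda(x)n+O(1)$ times.
By Chernoff's inequality, we can choose $\psi$ so that, for all $u\ne v$, at most $2n/L$ vertices $z$ satisfy $\psi(zu)=\psi(zv)$.
Let $H$ be the largest $k$-graph on $[n]$ for which this labelling obeys $N$.
Then $H$ is $F$-free, and it remains to bound $\delta_\ell(H)$.
Call an $\ell$-set \emph{marked} if some ordering of it is marked by an active triple.

\emph{Theorem~\ref{thm:dense} and the case $\ell=3$ of Theorem~\ref{thm:small}.}
For $\ell\ge4$, use Proposition~\ref{prp:main} and the format $(1,1,\ell-2)$.
For $\ell=3$, use Proposition~\ref{prp:small} and the format $(1,0,2)$.
In both cases, all active triples marking a set $P$ have the same set, which we call $N(P)$.
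For $\ell\ge4$ this follows from Lemma~\ref{lma:code}, and for $\ell=3$ the multiset $\{x,w,w\}$ determines $x$ and $w$.
Put $N(P)=\Omega$ if $P$ is not marked.

Fix an $\ell$-set $P$, and let $Z$ be a random $r$-set disjoint from it.
Suppose that $P\cup Z$ contains a marked set $P'\ne P$.
The last two vertices $u,v$ in a marked ordering of $P'$ have the same type.
So either a vertex of $Z$ has the same type as another vertex of $P\cup Z$, or $u,v\in P$ and some $z\in Z$ has $\psi(zu)=\psi(zv)$.
This has probability at most $k^2\eta+k^3/L+o(1)$.
If there is no such $P'$ and $\phi(Z)\subseteq N(P)$, then $P\cup Z$ is an edge.
Hence
\[
\pi_\ell(F)\ge\theta^r-k^2\eta-k^3/L ,
\]
which is at least $\theta^r-\varepsilon$ for small $\eta$ and large $L$.
The density statements follow by varying $\theta$.

\emph{Theorem~\ref{thm:exact}.}
Use Proposition~\ref{prp:main} with $\eta=(1-\theta)/\ell$, the format $(d,d,\ell-2d)$ with $d=r+1$, and $L=1$.
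Suppose that $P$ is marked by the active triple $t$, and that $Z$ is an $r$-set disjoint from $P$ with $\phi(Z)\subseteq N(t)$.
As $|Z|<d$, Lemma~\ref{lma:code} shows that every marked $P'\subseteq P\cup Z$ is marked by the same triple $t$.
Then $(P\cup Z)\setminus P'$ has the same multiset of types as $Z$, so $P\cup Z$ is an edge.

Now suppose that $P$ is not marked.
Every type in a marked set occurs there at least $d>r$ times.
So $P\cup Z$ contains no marked set, and is an edge, whenever $\phi(Z)$ avoids $\phi(P)$.
Since $\lambda(\phi(P))\le1-\theta$, in both cases $\deg^H(P)\ge(\theta^r-o(1))\binom nr$.

\emph{The case $k=3$ of Theorem~\ref{thm:small}.}
Use Proposition~\ref{prp:small}, the format $(1,0,1)$ and $L=1$.
By symmetry, $uvz$ is an edge exactly when $\phi(z)\in N(\phi(u),\phi(v))$.
Hence $\delta_2(H)\ge\theta n-O(1)$.
\end{proof}

\section{From a game to a single hypergraph}\label{sec:game}

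Let $N$ be a $\theta$-rule and let $S,S'\subseteq\Omega$ be non-empty.
A \emph{reply} to $(S,S')$ is a subset of $\Omega$ that contains the support of a probability measure $\mu$ with
\begin{equation}\label{eqn:reply}
\mu(N(x,y,w))>\theta\qquad\text{for all }x,w\in S\text{ and }y\in S'.
\end{equation}
Two players, Prover and Spoiler, keep a list of subsets of $\Omega$, which initially consists of one set $S_0$.
In each round, Prover names two sets $S,S'$ from the list, possibly equal, and Spoiler must append a reply to $(S,S')$.
Prover wins if there is no reply.

\begin{dfn}
The rule $N$ is \emph{winning} if there are an integer $R$ and a partition of $\Omega$ into two \emph{sides} such that
\begin{enumerate}[\rm(W1)]
\item for every $x$, the set $N(x,x,x)$ lies in the side not containing $x$;
\item if $S_0$ meets both sides, then Prover can win within $R$ rounds.
\end{enumerate}
\end{dfn}

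\begin{prp}\label{prp:game}
Every winning $\theta$-rule is sharp.
\end{prp}

For the rest of this section, fix a winning $\theta$-rule, a format and $L$.
Define $\kappa_0=2$ and $\kappa_{j+1}=2^{\kappa_j^3}$, and put
\[
\kappa=\kappa_R,\qquad m=|\Omega|^{\kappa}\bigl(L^{\ell\kappa^2}+\ell\bigr).
\]
By a \emph{host} we mean an $(\ell+1)$-graph $H_n$ with $\delta_\ell(H_n)\ge(\theta+\varepsilon)n$, where $\varepsilon>0$ is fixed and $n$ is sufficiently large.
The hypergraphs that we now construct do not depend on $\varepsilon$.

First we define a rooted tree of depth $R$ whose nodes $v$ carry pairwise disjoint sets $I_v$ of $m$ \emph{indices}.
The root carries $[m]$.
A node $v$ of depth less than $R$ has one child for each \emph{selection} $(p,q,i_1,\dots,i_\ell)$.
Here $p$ and $q$ are nodes on the path from the root to $v$, ends included, and $i_1,\dots,i_\ell$ are distinct indices.
We require $i_s\in I_q$ when $d_1<s\le d_1+d_2$, and $i_s\in I_p$ otherwise.

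Let $T$ be the $(\ell+1)$-graph on the set of all indices with the edges $\{i_1,\dots,i_\ell,j\}$, where $j\in I_c$ and $(p,q,i_1,\dots,i_\ell)$ is the selection of the node $c$.
Every injection of $[m]$ into a host extends greedily to an embedding of $T$.

\begin{dfn}
A \emph{gadget} is an $(\ell+1)$-graph with vertex set $\bigcup_v Z_v\times I_v$, built as follows.
At the root, $Z_v=\{0,1\}$, and we call $\{0\}\times[m]$ and $\{1\}\times[m]$ the \emph{root rows}.
Let $c$ be a node with selection $(p,q,i_1,\dots,i_\ell)$, and put $\Theta_c=Z_p\times Z_q\times Z_p$.
For $\tau\in\Theta_c$ with $\langle\tau\rangle=(z_1,\dots,z_\ell)$, let
\[
P_\tau=\{(z_1,i_1),\dots,(z_\ell,i_\ell)\}.
\]
The set $Z_c$ is any family of subsets of $\Theta_c$ that carries a probability measure $\nu_c$ with
\begin{equation}\label{eqn:nu}
\nu_c(\{z\in Z_c:\tau\in z\})>\theta\qquad\text{for all }\tau\in\Theta_c .
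\end{equation}
The edges at $c$ are the sets $P_\tau\cup\{(z,j)\}$ with $\tau\in z\in Z_c$ and $j\in I_c$.
\end{dfn}

There are finitely many gadgets, say $\Gamma_1,\dots,\Gamma_g$, and in each of them $|Z_v|\le\kappa$ for all $v$.
The projection $(z,i)\mapsto i$ is a homomorphism from any gadget to $T$, and it identifies the two root rows.

\begin{lma}\label{lma:embed}
Every injection of $\{0,1\}\times[m]$ into a host extends to an embedding of some gadget.
\end{lma}

\begin{proof}
We treat the nodes in order of depth.
When we reach $c$, the sets $P_\tau$ with $\tau\in\Theta_c$ are already embedded.
Classify each unused vertex $u$ of the host by the set of those $\tau$ for which $u$ forms an edge with the image of $P_\tau$.
Let $Z_c$ consist of the subsets of $\Theta_c$ whose class has at least $m$ vertices, and let $\nu_c$ be proportional to the class sizes.
Only $O(1)$ vertices are already used or lie in smaller classes, so the degree condition gives~\eqref{eqn:nu}.
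Embed each $\{z\}\times I_c$ in the class of $z$.
\end{proof}

\begin{lma}\label{lma:block}
Suppose that an $L$-labelling of a gadget has all types of one root row in one side, and all types of the other root row in the other side.
Then it does not obey $N$.
\end{lma}

\begin{proof}
Suppose that it does.
For each node $v$, the pigeonhole principle gives a set $J_v\subseteq I_v$ of size $L^{\ell\kappa^2}+\ell$ and a map $f_v:Z_v\to\Omega$ such that $\phi(z,i)=f_v(z)$ for all $z\in Z_v$ and $i\in J_v$.
Put $S_v=f_v(Z_v)$.
The set at the root meets both sides.

Let $v$ have depth less than $R$, and let $p,q$ lie on the path from the root to $v$.
We claim that $v$ has a child $c$ such that $S_c$ is a reply to $(S_p,S_q)$.
Choose distinct $i_1,\dots,i_{\ell-2}$ from $J_p$ or $J_q$, as a selection requires.
For each remaining $i\in J_p$, record the labels between the vertices with index $i$ and the vertices with index in $\{i_1,\dots,i_{\ell-2}\}$.
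There are at most $L^{\ell\kappa^2}$ possible records, so two indices $i_{\ell-1},i_\ell$ have the same record.
Let $c$ be the child with selection $(p,q,i_1,\dots,i_\ell)$.

For every $\tau=(x,y,w)\in\Theta_c$, the natural ordering of $P_\tau$ is marked by the triple $(f_p(x),f_q(y),f_p(w))$.
Hence $f_c(z)\in N(f_p(x),f_q(y),f_p(w))$ whenever $\tau\in z\in Z_c$.
By~\eqref{eqn:nu}, the image of $\nu_c$ under $f_c$ satisfies~\eqref{eqn:reply}, which proves the claim.

Spoiler can therefore survive $R$ rounds by walking down the tree, contrary to~(W2).
\end{proof}

We now combine all the gadgets.
Put $M=2^{g+1}m$, and take rows $U_h=\{h\}\times[M]$ for $0\le h\le g$.
For every $h\in[g]$ and every $m$-set $J\subseteq[M]$, attach a copy of $\Gamma_h$ whose root rows are $\{h-1\}\times J$ and $\{h\}\times J$, both in increasing order.
All other vertices of these copies are new.
Call the resulting $(\ell+1)$-graph $\Lambda$.

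\begin{lma}\label{lma:path}
\begin{enumerate}[\rm(i)]
\item No $L$-labelling of $\Lambda$ that obeys $N$ has $\phi(U_0)$ in one side and $\phi(U_g)$ in the other.
\item If $X$ and $X'$ are sets of at least $\theta n$ vertices of a host $H_n$, then some homomorphism from $\Lambda$ to $H_n$ maps $U_0$ into $X$ and $U_g$ into $X'$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) By the pigeonhole principle, there is an $m$-set $J$ such that, for every $h$, the types of $\{h\}\times J$ lie in one side.
The sides for $0$ and $g$ differ, so the sides for some $h-1$ and $h$ differ.
Apply Lemma~\ref{lma:block} to the corresponding copy of $\Gamma_h$.

(ii) Take distinct vertices $x_1,\dots,x_t\in X$ and $x'_1,\dots,x'_t\in X'$, where $t$ is a large constant.
Colour each $m$-set $J\subseteq[t]$ with some $h\in[g]$ such that $\Gamma_h$ embeds with root rows $(x_j)_{j\in J}$ and $(x'_j)_{j\in J}$.
Such an $h$ exists by Lemma~\ref{lma:embed}.
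By Ramsey's theorem, after relabelling in increasing order, we may assume that all $m$-subsets of $[M]$ have the same colour $h$.

Map $(i,j)$ to $x_j$ if $i<h$, and to $x'_j$ if $i\ge h$.
This extends to each copy of $\Gamma_h$ by the choice of $h$.
In every other attached gadget, the two root rows have the same image.
We extend the map to such a gadget by projecting it to $T$ and embedding $T$ greedily.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:game}]
Start with a set $X$ of $m$ vertices.
For each $\ell$-set $P\subseteq X$, add a set $X_P$ of $m$ new vertices and the edges $P\cup\{u\}$ for $u\in X_P$.
For each such $P$ and each $\ell$-set $P'\subseteq X_P$, add a new copy of $\Lambda$, together with the edges $P\cup\{u\}$ for $u\in U_0$ and $P'\cup\{u\}$ for $u\in U_g$.
Call the result $G$.

In any host, we can embed $X$ and the sets $X_P$ greedily.
We then map each copy of $\Lambda$ by applying Lemma~\ref{lma:path}(ii) to the neighbourhoods of the images of $P$ and $P'$.
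Thus $\pi_\ell(G)\le\theta$ by Fact~\ref{fact:hom}.

Suppose that an $L$-labelling of $G$ obeys $N$.
By Fact~\ref{fact:pigeon}, some $P\subseteq X$ is marked by a triple $(a,a,a)$, and some $P'\subseteq X_P$ is marked by a triple $(b,b,b)$.
By~(W1), $a$ and $b$ lie in different sides.
In the copy of $\Lambda$ belonging to $(P,P')$, (W1) also shows that $\phi(U_0)$ lies in the side of $b$ and $\phi(U_g)$ in the side of $a$.
This contradicts Lemma~\ref{lma:path}(i).
\end{proof}

\section{Proposition~\ref{prp:main} for $\theta\le1/2$}\label{sec:low}

By Proposition~\ref{prp:game}, it suffices to find a simple, winning, $\eta$-fine $\theta$-rule.
The plan is to force Spoiler's sets to meet every class of finer and finer partitions, until there are enough triples to make~\eqref{eqn:reply} impossible.

Write $1/\theta=s+1/\rho$, where $s\ge0$ is an integer and $1/3<\rho\le1/2$.
Let $\lambda$ be uniform on $\Omega$.
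We shall make finitely many subdivisions in rational proportions, and we take $|\Omega|\ge1/\eta$ divisible enough for all of them.
Partition $\Omega$ into sets $V_1,\dots,V_s$ of measure $\theta$ and a set $Y$ of measure $\theta/\rho$.
Split $Y$ into equal \emph{quarters} $Q_1,\dots,Q_4$, and write $Q_{ij}=Q_i\cup Q_j$.
The two sides are $Q_{12}$ and its complement.

Every probability measure $\mu$ with $\mu(V_i)>\theta$ for all $i\in[s]$ has $\mu(Y)\le\theta/\rho$.
For such a measure and $E\subseteq Y$,
\begin{equation}\label{eqn:cond}
\mu(E)>\theta\quad\text{implies}\quad\mu(E)>\rho\mu(Y).
\end{equation}
A family of subsets of $Y$, each of $\lambda$-measure at least $\theta$, \emph{detects} a set $C$ if $\mu(C)>0$ for every measure $\mu$ that satisfies $\mu(E)>\rho\mu(Y)$ for all $E$ in the family.
For example, as $\rho>1/3$, the three sets $Q_{ij}$ with $j\ne i$ detect $Q_i$.

Given $b$ parts in a cyclic order, the \emph{$a$-arcs} are the $b$ unions of $a$ consecutive parts.
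If $\rho=a_0/b_0$ and $Y$ is split into $b_0$ equal parts, then the $a_0$-arcs have $\lambda$-measure $\theta$, and their average $\mu$-measure is $\rho\mu(Y)$ for every $\mu$.
We call these the \emph{final arcs}.

\begin{lma}\label{lma:detect}
Let $h\ge4$ be an integer, and let $C\subseteq Y$ have measure $\lambda(Y)/(2h)$.
Then some family of at most $h+1$ sets detects $C$.
\end{lma}

\begin{proof}
Put $t=\rho/(1-\rho)\in(1/2,1]$, $a=\lfloor th\rfloor$ and $u=th-a$.
If $u\le t$, let $b=h$, so that $0\le t-a/b\le t/h$.
Otherwise let $b=h-1$, so that $0<t-a/b=(u-t)/(h-1)<(1-t)/(h-1)$.
In both cases $1\le a\le b\le h$ and
\begin{equation}\label{eqn:approx}
0\le t-\frac ab\le\frac{1+t}{2h}.
\end{equation}
Split $Y\setminus C$ into $a+b$ equal parts.
Let $E_0$ be the union of $a$ of them, and let $E_1,\dots,E_b$ be the $a$-arcs of the other $b$.
By~\eqref{eqn:approx}, each set $C\cup E_i$ misses a proportion
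\[
\frac{1-1/(2h)}{1+a/b}\le\frac1{1+t}=1-\rho
\]
of $Y$, so it has measure at least $\theta$.
If $\mu(C)=0$ and $\mu(C\cup E_i)>\rho\mu(Y)$ for all $i$, then
\[
\mu(Y)=\mu(E_0)+\frac1a\sum_{i=1}^b\mu(E_i)>\rho\Bigl(1+\frac1t\Bigr)\mu(Y)=\mu(Y),
\]
a contradiction.
\end{proof}

We now define the rule.
To \emph{assign} a set $E$ to a multiset $xyww$ means to put $N(x,y,w)=E$ for one triple representing that multiset.
No multiset will be used twice, and all other triples are inactive, so the rule will be simple.
Which triple we choose does not matter when Prover names a pair $(S,S)$.

\begin{enumerate}[(R1)]
\item Put $N(x,x,x)=Q_{34}$ for $x\in Q_{12}$, and $N(x,x,x)=Q_{12}$ otherwise.
Thus (W1) holds.
\item Suppose that $s=0$.
For $a\in Q_{12}$ and $b\in Q_{34}$, assign three of the sets $Q_{13},Q_{14},Q_{23},Q_{24}$ to $aaab$, $aabb$ and $abbb$.
Omit $Q_{14}$ if $(a,b)\in Q_1\times Q_4$, and omit $Q_{23}$ otherwise.
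Also, for all choices of $q_i\in Q_i$, give the six sets $Q_{ij}$, in a fixed order, to the six triples
\begin{gather*}
(q_1,q_2,q_1),\quad(q_4,q_3,q_4),\quad(q_1,q_2,q_4),\\
(q_1,q_3,q_4),\quad(q_4,q_2,q_1),\quad(q_4,q_3,q_1).
\end{gather*}
\item Suppose that $s\ge1$.
Assign $V_1$ to $aaab$ for $a\in Q_{12}$ and $b\notin Q_{12}$.
Assign $V_{i+1}$ to $bbbv$ for $b\in Q_{34}$, $v\in V_i$ and $i<s$.
For $a\in Q_{12}$, $b\in Q_{34}$ and $v\in V_1$, assign $Q_{13},Q_{14},Q_{23},Q_{24}$ to $abbb$, $aabv$, $abbv$, $abvv$, respectively.
\end{enumerate}

Fix $n_0\ge5$ with $3n_0-3\ge b_0$.
Let $\mathcal P_4$ be the partition of $Y$ into quarters, and obtain $\mathcal P_{n+1}$ from $\mathcal P_n$ by halving a largest class.
Consider the multisets $xyww$ in $Y$ that have either three distinct points, or two distinct points in the same side.
Such a multiset is \emph{$n$-separated} if its distinct points lie in distinct classes of $\mathcal P_n$.
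Its \emph{$n$-shape} is then the corresponding multiset of classes.

There are $4\cdot3+2\cdot3=18$ different $4$-shapes.
At most six of them are used in (R1)--(R3), and we call the others \emph{new}.
For $n\ge5$, an $n$-shape is \emph{new} if it contains both halves of the class just split.
There are $3(n-2)+3=3n-3$ of these, and their multisets are not $(n-1)$-separated.
Hence a multiset has a new $n$-shape for at most one $n$.

\begin{enumerate}[(R1)]
\setcounter{enumi}{3}
\item For $4\le n<n_0$, take a detecting family for each of the two halves created in passing to $\mathcal P_{n+1}$.
For $n=n_0$, take the final arcs.
Give each of these sets its own new $n$-shape, and assign it to all $n$-separated multisets of that shape.
\end{enumerate}

There are enough shapes for (R4).
Indeed, let $h$ be the largest power of $2$ with $h\le n$.
The two halves have measure $\lambda(Y)/(2h)$, so by Lemma~\ref{lma:detect} we need at most $2h+2$ shapes.
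This is $10\le12$ for $n=4$, and at most $2n+2\le3n-3$ for $n\ge5$.

It remains to verify (W2).
Call a set \emph{$n$-full} if it meets every $V_i$ and every class of $\mathcal P_n$.

\begin{clm}\label{clm:start}
If $S_0$ meets both sides, then within $s+3$ rounds Prover either wins or obtains a $4$-full set.
\end{clm}

\begin{proof}[Proof of claim]
Let $s=0$.
By (R1) and (R2), a pair of points of $S$ from different sides imposes~\eqref{eqn:reply}, for $(S,S)$, on five of the six sets $Q_{ij}$.
If the omitted set is $Q_{23}$, these five detect $Q_1$ and $Q_4$.
If it is $Q_{14}$, they detect $Q_2$ and $Q_3$.
So either $S_0$ or the reply to $(S_0,S_0)$ is a set $S$ that meets $Q_1$ and $Q_4$.
The reply $S'$ to $(S,S)$ then meets $Q_2$ and $Q_3$.
Prover now names $(S,S')$.
The six triples in (R2) impose~\eqref{eqn:reply} on all the sets $Q_{ij}$, so the reply is $4$-full.

Let $s\ge1$, and let Prover always name $(S,S)$ for the latest set $S$.
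By (R1) and (R3), after $i\le s$ rounds this set meets $Q_{12},Q_{34},V_1,\dots,V_i$.
In round $s+1$, condition~\eqref{eqn:reply} therefore applies to every $V_i$ and every $Q_{ij}$.
By~\eqref{eqn:cond}, the reply is $4$-full.
\end{proof}

Now let $S$ be $n$-full with $4\le n\le n_0$, and let $\mu$ be the measure of a reply to $(S,S)$.
By (R1)--(R3), every $V_i$ and every $Q_{ij}$ has $\mu$-measure greater than $\theta$.
For $4\le n'\le n$, the set $S$ contains a multiset of each $n'$-shape.
So~\eqref{eqn:cond} gives $\mu(E)>\rho\mu(Y)$ for every set $E$ used in (R4) up to stage $n$.

If $n<n_0$, these sets and the $Q_{ij}$ detect every class of $\mathcal P_{n+1}$, so the reply is $(n+1)$-full.
If $n=n_0$, they include the final arcs, which is impossible.
Together with Claim~\ref{clm:start}, this shows that Prover wins within $s+n_0$ rounds.
\qed

\section{Proposition~\ref{prp:main} for $\theta>1/2$}\label{sec:high}

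We adjoin an independent class to the construction.
This is the map $x\mapsto1/(2-x)$ of Ai, Ding, Liu and Yang~\cite{ADLY}, which we need in a form that applies to rules.

Put $\theta_0=2-1/\theta\in(0,1)$.
Since $1/(1-\theta_0)=1/(1-\theta)-1$, by induction on $\lceil1/(1-\theta)\rceil$ we may assume that there is a simple, sharp, $\eta$-fine $\theta_0$-rule $N_0$ on a space $\Omega_0$.
Scale the measure on $\Omega_0$ by $\theta$, and let $\Omega=\Omega_0\cup B$, where $B$ consists of new points of measure at most $\eta$ each and $1-\theta$ in total.
Put $N(t)=N_0(t)\cup B$ for $t\in\Omega_0^3$ and $N(b,b,b)=\Omega_0$ for $b\in B$.
All other triples are inactive.
As $\theta\theta_0+1-\theta=\theta$, this is a simple, $\eta$-fine $\theta$-rule.

Fix a format and $L$, and let $G_0$ be given by the sharpness of $N_0$.
Put $m=|\Omega|(L^\ell+\ell)$.
Form $G$ from the blow-up $G_0(m)$ as follows.
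For every $\ell$-set $P$ inside a vertex class, add a new copy $G_P$ of $G_0$ and the edges $P\cup\{v\}$ for $v\in V(G_P)$.

Suppose that an $L$-labelling of $G$ obeys $N$.
By Fact~\ref{fact:pigeon}, each class contains a set $P$ marked by some $(a,a,a)$.
If $a\in B$ for one such $P$, then all types in $G_P$ lie in $\Omega_0$.
Otherwise, every class contains a vertex with type in $\Omega_0$.
In both cases we find a copy of $G_0$ with types in $\Omega_0$, and its labelling obeys $N_0$.
This is a contradiction.

Finally, let $H_n$ be a large $(\ell+1)$-graph with $\delta_\ell(H_n)\ge(\theta+\varepsilon)n$.
It contains $G_0(m)$, because $\pi_\ell(G_0(m))\le\theta_0<\theta$.
The neighbourhood $U$ of any $\ell$-set has $|U|\ge\theta n$, so
\[
\delta_\ell(H_n[U])\ge|U|-(1-\theta-\varepsilon)n\ge(\theta_0+\varepsilon)|U| .
\]
Thus $H_n[U]$ contains $G_0$, and there is a homomorphism from $G$ to $H_n$.
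By Fact~\ref{fact:hom}, $\pi_\ell(G)\le\theta$, so $N$ is sharp.
\qed

\section{Proof of Proposition~\ref{prp:small}}\label{sec:small}

We again construct a winning rule.
Only pairs of points are now available, so we need smaller detecting families than those of Lemma~\ref{lma:detect}.
We place a few special pairs within a cycle of classes, an idea also used in~\cite{GPRS2}.

Write $1/\theta=p+K$, where $p$ is even and $3\le K<5$.
Then $p>4995$.
As before, $\lambda$ is uniform and $|\Omega|\ge1/\eta$ is sufficiently divisible.
Partition $\Omega$ into sets $V_i$ of measure $\theta$, for $i\in\mathbb Z_p$, and a set $Y$ of measure $K\theta$.
One side is the union of the $V_i$ with $i$ odd, and the other side is its complement.

\begin{lma}\label{lma:sqrt}
For every integer $h\ge6$, there is a family $\mathcal E_h$ of at most $6h$ subsets of $Y$, each of measure at least $(1-h^{-2})\theta$, such that every measure $\mu$ satisfies $\mu(E)\le\mu(Y)/K$ for some $E\in\mathcal E_h$.
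\end{lma}

\begin{proof}
Put $u=\lceil Kh(h+1)\rceil$ and $K'=u/(h(h+1))$, so that $K\le K'\le K+h^{-2}$.
Choose $b_1\in[h,2h)$ congruent to $u$ modulo $h$, and put $b_2=(u-b_1(h+1))/h$.
Then $b_2\ge h+1$ and $K'=b_1/h+b_2/(h+1)$.
In particular, $b_1+b_2\le(h+1)K'\le6h$.

Divide $Y$ into two sets in the ratio $b_1/h:b_2/(h+1)$, and split these into $b_1$ and $b_2$ equal parts, respectively.
Take the $h$-arcs of the first and the $(h+1)$-arcs of the second.
Each has measure $K\theta/K'\ge(1-h^{-2})\theta$.
Give the arcs weights $1/h$ and $1/(h+1)$, respectively.
The weights sum to $K'$ and cover each point of $Y$ exactly once, so some arc has $\mu$-measure at most $\mu(Y)/K'$.
\end{proof}

Put $h_n=48\cdot2^n$ and $m_n=48^2\cdot2^n$.
Write $K=b_0/a_0$, and fix $n_0\ge1$ with $m_{n_0}^2\ge b_0$.
For $0\le n\le n_0$, \emph{batch $n$} consists of $m_n$ \emph{left} sets and $m_n$ \emph{right} sets.
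In batch $0$, the left sets are $V_2,\dots,V_{m_0+1}$ and the right sets are $V_{m_0+4},\dots,V_{2m_0+3}$.
For $n\ge1$, all sets in batch $n$ have measure $\theta/h_n^2$, the left ones lying in $V_1$ and the right ones in $V_{m_0+3}$.
Since $m_n/h_n^2=2^{-n}$, we may take all the sets in all the batches to be pairwise disjoint.
They lie in $U=V_1\cup\dots\cup V_{2m_0+3}$, and $2m_0+3=4611<p-4$.

For $n<n_0$, the \emph{tests at stage $n$} are the sets $C\cup E$, where $C$ is in batch $n+1$ and $E\in\mathcal E_{h_{n+1}}$.
There are at most $12m_{n+1}h_{n+1}=m_n^2$ of them.
The tests at stage $n_0$ are the $a_0$-arcs of a partition of $Y$ into $b_0$ equal parts.
Every test has measure at least $\theta$.
Give each test at stage $n$ its own pair $(C,C')$ of a left set and a right set from batch $n$.
We call $\{x,y\}$ with $x\in C$ and $y\in C'$ a \emph{test pair} for that test.

Define sets $M(x,y)=M(y,x)$ as follows.
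\begin{enumerate}[(a)]
\item $M(x,x)=V_{i+1}$ for $x\in V_i$, and $M(x,x)=V_1$ for $x\in Y$.
\item If $\{x,y\}$ is a test pair, then $M(x,y)$ is its test.
\item For any other pair $x\ne y$ with $x,y\notin V_0$, put $M(x,y)=V_0$.
\item For $x\in V_0$ and $y\ne x$, put $M(x,y)=V_{-2}$ if $y\in V_{-1}$, and $M(x,y)=V_{-1}$ otherwise.
\end{enumerate}
In every case $x,y\notin M(x,y)$.
Let
\[
N(x,y)=\{z:\ z\in M(x,y)\text{ or }y\in M(x,z)\text{ or }x\in M(y,z)\}.
\]
The relation $z\in N(x,y)$ is symmetric, and $\lambda(N(x,y))\ge\theta$.

\begin{clm}\label{clm:nbhd}
\begin{enumerate}[\rm(i)]
\item $N(x,y)=M(x,y)$ if $x=y$ or $\{x,y\}$ is a test pair.
\item Let $x\in V_{-2}$ and $y\in V_j$ with $j\notin\{0,-1,-2\}$.
Then $N(x,y)=V_0$ if $j\ne-3$, and $N(x,y)\subseteq V_0\cup\{y\}$ if $j=-3$.
\end{enumerate}
\end{clm}

\begin{proof}[Proof of claim]
(i) The case $x=y$ holds because $x\notin M(x,z)$ for all $z$.
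Let $\{x,y\}$ be a test pair from batch $n$.
By symmetry, it suffices to rule out $y\in M(x,z)$.
Case (a) is impossible since $x$ and $y$ do not lie in consecutive classes.
In case (b), the test is at stage $n$, so it avoids the sets of batch $n$.
In cases (c) and (d), the set $M(x,z)$ avoids $U$.

(ii) We have $M(x,y)=V_0$.
Since $x\notin U\cup Y$, the point $x$ lies in no test and in no test pair.
Hence $y\in M(x,z)$ can arise only from (d), in which case $z\in V_0$.
Similarly, $x\in M(y,z)$ arises either from (d), with $z\in V_0$, or from (a), with $z=y$ and $j=-3$.
\end{proof}

As $p$ is even, Claim~\ref{clm:nbhd}(i) gives (W1).
For (W2), let $S_0$ meet both sides, and let Prover name $(S_t,S_t)$ in round $t+1$, the reply being $S_{t+1}$.
Let $I_t=\{i:S_t\text{ meets }V_i\}$.
Then $I_{t+1}\supseteq I_t+1$, and $I_t$ contains residues of both parities for $t\ge1$.

We claim that, if $t\ge1$ and $I_t\ne\mathbb Z_p$, then $|I_t|$ increases within $p$ rounds.
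Otherwise the set merely rotates during these rounds.
At some time it is therefore a set $I$ with $-2\in I$ and $-1\notin I$, and the next set is $I+1$, which omits $0$.
By Claim~\ref{clm:nbhd}(ii), this forces $I\subseteq\{0,-2,-3\}$, and then $-3\in I$ by parity.
Applying Claim~\ref{clm:nbhd}(ii) again, the next reply meets $V_0\cup V_{-3}$.
But $I+1$ contains neither $0$ nor $-3$, a contradiction.

So from round $p^2+1$ onwards, every $S_t$ meets every $V_i$, and in particular every set in batch $0$.
The measure $\mu$ of each later reply has $\mu(V_i)>\theta$ for all $i$, and hence $\mu(Y)<K\theta$.
Suppose that such an $S_t$ meets every set in batch $n$.
By Claim~\ref{clm:nbhd}(i), the measure of the next reply gives more than $\theta$ to every test at stage $n$.

If $n<n_0$, then Lemma~\ref{lma:sqrt} provides $E\in\mathcal E_{h_{n+1}}$ with $\mu(E)<\theta$.
It follows that $\mu(C)>0$ for every $C$ in batch $n+1$, so $S_{t+1}$ meets all these sets.
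If $n=n_0$, then the tests have average measure $\mu(Y)/K<\theta$, so there is no reply.
Thus Prover wins within $p^2+n_0+2$ rounds, and the rule is sharp by Proposition~\ref{prp:game}.
\qed

\begin{thebibliography}{99}

\bibitem{ADLY}
J.~Ai, L.~Ding, H.~Liu and H.~Yang,
\emph{Tree suspensions and transfer functions for single degree Tur\'an spectra},
arXiv:2607.06518.

\bibitem{GPRS1}
J.~Gao, O.~Pikhurko, M.~Rong and S.~Sun,
\emph{Rational codegree Tur\'an density of hypergraphs},
arXiv:2601.00758.

\bibitem{GPRS2}
J.~Gao, O.~Pikhurko, M.~Rong and S.~Sun,
\emph{The spectrum of codegree Tur\'an densities of $3$-graphs},
arXiv:2611.30861.

\bibitem{KZ}
P.~Keevash and Y.~Zhao,
\emph{Codegree problems for projective geometries},
J. Combin. Theory Ser. B \textbf{97} (2007), 919--928.

\bibitem{LLSS}
H.~Li, W.~Liu, B.~Sch\"ulke and W.~Sun,
\emph{Infinitely many accumulation points of codegree Tur\'an densities},
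arXiv:2502.13485.

\bibitem{LL}
H.~Li and X.~Liu,
\emph{On possible Tur\'an densities under general uniformity conditions},
arXiv:2610.07049.

\bibitem{LZ}
H.~Lin and W.~Zhou,
\emph{The $\ell$-degree Tur\'an densities of hypergraphs: infinite families and their finite subfamilies},
arXiv:2610.17558.

\bibitem{LM}
A.~Lo and K.~Markstr\"om,
\emph{$\ell$-degree Tur\'an density},
SIAM J. Discrete Math. \textbf{28} (2014), 1214--1225; arXiv:1210.5726.

\bibitem{MZ}
D.~Mubayi and Y.~Zhao,
\emph{Co-degree density of hypergraphs},
J. Combin. Theory Ser. A \textbf{114} (2007), 1118--1132.

\bibitem{PS}
S.~Piga and B.~Sch\"ulke,
\emph{Hypergraphs with arbitrarily small codegree Tur\'an density},
Bull. Lond. Math. Soc.

\bibitem{TZ}
Q.~Tang and W.~Zhou,
\emph{Rational values and non-principality for $\ell$-degree Tur\'an densities of hypergraphs},
arXiv:2609.18927.

\bibitem{XY}
Y.~Xiao and H.~Yang,
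\emph{Prescribed number fields in single degree Tur\'an spectra},
arXiv:2611.41011.

\end{thebibliography}

\end{document}
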